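\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}
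\newcommand{\blambda}{\boldsymbol{\lambda}}
\newcommand{\bomega}{\boldsymbol{\omega}}
\newcommand{\bOmega}{\boldsymbol{\Omega}}
\DeclareMathOperator{\Law}{Law}

\title[A short proof of Talagrand's inequality on Carnot path spaces]{A Short Proof of Talagrand's Transport Inequality for Brownian Motion on Carnot Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Friz, Kremp, Laschos, Liero and Robinson showed that the law of Brownian motion on a step-$2$ Carnot group satisfies Talagrand's $\Tc_2$ inequality for the Cameron--Martin shift cost, with equality for adapted couplings. We give a short, self-contained proof that constructs the coupling directly on group-valued paths. It combines L\'eonard's Hilbert space construction of the drift with L\'evy's characterisation of Brownian motion and the bilinearity of Riemann sums. No transport inequality is assumed, and we use neither Girsanov's theorem, nor martingale representation, nor stopping times, nor a rough path lift. The adapted problem needs no optimisation, because only one adapted coupling has almost surely finite cost.
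\end{abstract}

\maketitle

\section{Introduction}
\noindent
Fix a Polish space $E$, a Borel cost $c\colon E\times E\to[0,\infty]$ and a probability measure $\mu$ on $E$. Talagrand's inequality with constant $\alpha>0$, in symbols $\mu\in\Tc_2(E,c,\alpha)$, is the requirement that all probability measures $\nu$ on $E$ satisfy
\[
\T_{c,2}^2(\mu,\nu)\coloneqq\inf_{\lambda\in\Pi(\mu,\nu)}\int c^2\di\lambda\le\frac2\alpha H(\nu\|\mu).
\]
Here $\Pi(\mu,\nu)$ consists of the couplings of $\mu$ and $\nu$. The relative entropy $H(\nu\|\mu)$ equals $\int\log(\D\nu/\D\mu)\di\nu$ if $\nu\ll\mu$, and $+\infty$ otherwise.

For Gaussian product measures the inequality is due to Talagrand \cite{Ta96}, who used monotone transport on the line and tensorisation. For Wiener measure with the Cameron--Martin cost it is due to Feyel and \"Ust\"unel \cite{FU04}. It can be deduced from the product case by a series expansion \cite{Ri17}, or proved by subtracting from the path its F\"ollmer drift \cite{Fo86}, as in \cite{DGW04,FU04,Le13}. The second method gives equality among adapted couplings \cite{La18,Fo22}.

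Friz, Kremp, Laschos, Liero and Robinson \cite{FKLLR} extended these results to the law $\bmu$ of Brownian motion on a step-$2$ Carnot group $\G$. Their cost $C_\cH$ on $\bOmega_\G=C_0([0,1],\G)$ is the Cameron--Martin norm of the shift that takes one path to the other. They give three arguments, each of which imports its main estimate. The first uses F\"ollmer's theorem, whose usual proof combines martingale representation, Girsanov's theorem and localisation. The second uses Talagrand's inequality on Wiener space. The third uses gradient bounds for the heat semigroup on H-type groups, and loses the sharp constant. All three then pass from Euclidean to group-valued paths through a lift map. This requires the almost sure convergence of lifted polygonal approximations, the compatibility of the lift with shifts, and the transfer of measures along the lift.

Our proof starts from a measure $\bnu$ on $\bOmega_\G$ and stays on that space. An elementary entropy inequality bounds the expectation of a discrete stochastic integral under $\bnu$, and the Riesz representation theorem turns this bound into a drift $h$. By L\'evy's characterisation, subtracting $h$ makes the first component of the path a Brownian motion. The second component takes care of itself: it is the limit in probability of Riemann sums of the first, and this property survives both the change of measure and the shift.

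The closest earlier work is that of L\'eonard \cite{Leo12}, to whom the use of the Riesz theorem in place of martingale representation is due. Proposition~\ref{prop:drift} is his argument in the Brownian case, with finite Gaussian products in place of exponential supermartingales. The shortest route to the theorem that we can assemble from the literature is to insert his drift into the coupling of \cite{Le13} and then apply the lift of \cite{FKLLR}. Compared with that route, we make the following simplifications.
\begin{itemize}
\item The lift map and its properties are replaced by Lemma~\ref{lem:horizontal}.
\item The entropy identity, obtained in \cite{Leo12} by Girsanov's theorem and stopping, follows from delaying the drift by one time step.
\item The adapted optimality theorems of \cite{La18,Fo22} are replaced by the fact that a continuous martingale of finite variation is constant. This uses the known observation that adapted couplings preserve semimartingale decompositions \cite{BBBE20,CL24,BL26}.
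\end{itemize}
We also recover the drift when the entropy is infinite, a case outside the scope of \cite{Leo12}, by applying the finite entropy result twice. L\'eonard's theorem has recently been used in \cite{BL26} to obtain adapted transport inequalities for Euclidean diffusions.

We prove the following two results of \cite{FKLLR}.

\begin{theorem}[{\em Transport inequality}, cf.\ Theorem~\ref{thm:t2}]\label{thm:main}
For every step-$2$ Carnot group $\G$, we have $\bmu\in\Tc_2(\bOmega_\G,C_\cH,1)$.
\end{theorem}

\begin{theorem}[{\em Adapted equality}, cf.\ Theorem~\ref{thm:adapted}]\label{thm:main2}
If $\bnu\ll\bmu$, then removing the drift defines an optimal adapted coupling of $\bmu$ and $\bnu$, of squared cost $2H(\bnu\|\bmu)$. No other adapted coupling has finite cost.
\end{theorem}

Section~\ref{sec:setting} fixes the definitions and proves two elementary lemmas. Theorem~\ref{thm:main} is proved in Section~\ref{sec:t2}, and Theorem~\ref{thm:main2} in Section~\ref{sec:adapted}. Section~\ref{sec:gaussian} derives the extension to Gaussian rough paths.

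\section{Setting}\label{sec:setting}

\subsection{Preliminaries on Brownian motion and entropy}
Time runs over $[0,1]$, and filtrations are completed under the measure in force. A Brownian motion is standard and $\R^d$-valued, and it is a Brownian motion with respect to the given filtration. We write $\mu$ for Wiener measure on $\Omega=C_0([0,1],\R^d)$. The Cameron--Martin space $\cH$ consists of the absolutely continuous $h\in\Omega$ with $\|h\|_\cH^2\coloneqq\int_0^1|\dot h_t|^2\di t<\infty$.

We use three textbook facts. Only the first is needed for Theorem~\ref{thm:main}.
\begin{enumerate}
\item[(a)] \emph{L\'evy's characterisation} \cite[Chapter IV, (1.9) and (3.6)]{RY99}. Let $W$ be a continuous martingale with $W_0=0$. Suppose that, for every $t$, the sums $\sum_k\Delta_kW\otimes\Delta_kW$ over the uniform partitions of $[0,t]$ converge in probability to $tI_d$. Then $W$ is a Brownian motion.
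\item[(b)] A continuous martingale of finite variation is constant \cite[Chapter IV, (1.2)]{RY99}.
\item[(c)] \emph{The Donsker--Varadhan formula} \cite[Lemma 1.4.3]{DE97}. For every probability measure $\nu$ on $\Omega$,
\[
H(\nu\|\mu)=\sup_{f\in C_b(\Omega)}\Bigl\{\int f\di\nu-\log\int e^f\di\mu\Bigr\}.
\]
\end{enumerate}

A \emph{step process} has the form $u=\sum_{k=1}^nu_k\one_{(t_{k-1},t_k]}$, where $0=t_0<\dots<t_n=1$ are deterministic and $u_k$ is an $\F_{t_{k-1}}$-measurable random vector in $\R^d$. For a process $X$ we put $u\bullet X\coloneqq\sum_ku_k\cdot(X_{t_k}-X_{t_{k-1}})$.

\begin{lemma}[Completing the square]\label{lem:square}
Let $B$ be a Brownian motion under $P$, let $u$ be a step process, and set $Z\coloneqq\exp\bigl(u\bullet B-\frac12\int_0^1|u_t|^2\di t\bigr)$. Then $\E_P[Z]=1$, and the law of $\bigl(B_{t_k}-\int_0^{t_k}u_t\di t\bigr)_{k\le n}$ under $Z\cdot P$ is the law of $(B_{t_k})_{k\le n}$ under $P$.
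\end{lemma}

\begin{proof}
For $\xi\sim\mathcal N(0,\delta I_d)$, $v\in\R^d$ and Borel $\phi\ge0$, completing the square gives
\[
\E\bigl[\phi(\xi-\delta v)\,e^{v\cdot\xi-\delta|v|^2/2}\bigr]=\E[\phi(\xi)].
\]
Apply this with $\xi=B_{t_k}-B_{t_{k-1}}$ and $v=u_k$, conditionally on $\F_{t_{k-1}}$, for $k=n,\dots,1$ in turn.
\end{proof}

\subsection{Paths in a step-$2$ Carnot group}
In exponential coordinates, $\G=\R^d\oplus\R^{d'}$ with product
\[
(x,a)(x',a')=\bigl(x+x',\,a+a'+\tfrac12[x,x']\bigr),
\]
where $[\cdot,\cdot]\colon\R^d\times\R^d\to\R^{d'}$ is bilinear and antisymmetric. We give $\bOmega_\G=C_0([0,1],\G)$ the uniform topology. The measure $\bmu$ is the law of $\bB=\bigl(B,\frac12\int_0^\cdot[B_s,\D B_s]\bigr)$, where $B$ is a Brownian motion and the integral is It\^o's.

For $x,y\in\Omega$ consider the Riemann sums
\[
S_n(x,y)_t\coloneqq\frac12\sum_{k=0}^{n-1}\bigl[x_{kt/n},\,y_{(k+1)t/n}-y_{kt/n}\bigr].
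\]
If $x$ or $y$ is absolutely continuous, they converge to the Riemann--Stieltjes integral $I(x,y)_t\coloneqq\frac12\int_0^t[x_s,\D y_s]$. The \emph{shift} by $h\in\cH$ is
\begin{equation}\label{eq:shift}
T_h(x,a)\coloneqq\bigl(x+h,\;a+I(x,h)+I(h,x)+I(h,h)\bigr).
\end{equation}
For absolutely continuous $x$, it sends $(x,I(x,x))$ to $(x+h,I(x+h,x+h))$. It is continuous on $\bOmega_\G$, since $I(h,x)=\frac12[h,x]+I(x,h)$ by integration by parts. It therefore agrees with the shift of \cite{FKLLR}, which is defined by extending this rule continuously. The cost is
\[
C_\cH(\bomega,\bomega')\coloneqq
\begin{cases}\|h\|_\cH&\text{if }\bomega'=T_h\bomega\text{ with }h\in\cH,\\+\infty&\text{if there is no such }h.\end{cases}
\]
The only candidate for $h$ is the difference of the first components, so $C_\cH$ is well defined and Borel.

\begin{definition}
A random element $(X,A)$ of $\bOmega_\G$ is \emph{horizontal} if $S_n(X,X)_t\to A_t$ in probability for every $t\in[0,1]$.
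\end{definition}

The next lemma contains all that we need to know about the group.

\begin{lemma}\label{lem:horizontal}
\leavevmode
\begin{enumerate}
\item[(i)] Two horizontal paths with the same first component are almost surely equal.
\item[(ii)] A path that is horizontal under $P$ is horizontal under every $Q\ll P$.
\item[(iii)] If $\bX$ is horizontal, then so is $T_h\bX$, for every random element $h$ of $\cH$.
\item[(iv)] A random path has law $\bmu$ if and only if it is horizontal and its first component has law $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Limits in probability are unique and persist under $Q\ll P$. Together with path continuity, this gives (i) and (ii). Part (iii) follows from \eqref{eq:shift}, because bilinearity gives, path by path,
\[
S_n(X+h,X+h)_t-S_n(X,X)_t\longrightarrow I(X,h)_t+I(h,X)_t+I(h,h)_t.
\]
For (iv), the Riemann sums of the It\^o integral converge in $L^2$, so $\bB$ is horizontal, and this property depends only on the law. Conversely, a horizontal path whose first component $X$ has law $\mu$ equals $(X,\frac12\int_0^\cdot[X_s,\D X_s])$ by (i).
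\end{proof}

From now on $\bY=(Y,A)$ is the canonical process on $\bOmega_\G$. Under $\bmu$, horizontality shows that $\bY$ and $Y$ generate the same completed filtration. In particular, $Y$ is a Brownian motion in the canonical filtration.

\section{Talagrand for Brownian motion on Carnot groups -- The drift by duality}\label{sec:t2}

We first construct the drift, following \cite{Leo12}. The filtered space is arbitrary, so we can apply the result on $\bOmega_\G$ itself.

\begin{proposition}\label{prop:drift}
Let $B$ be a Brownian motion under $P$, and let $Q$ be a probability measure with $H\coloneqq H(Q\|P)<\infty$. There is a predictable process $b$ such that $h\coloneqq\int_0^\cdot b_t\di t$ satisfies
\[
\E_Q\|h\|_\cH^2\le2H,
\]
and $W\coloneqq B-h$ is a Brownian motion under $Q$.
\end{proposition}

\begin{proof}
Let $\rho=\D Q/\D P$. Integrating Young's inequality $\rho F\le\rho\log\rho-\rho+e^F$ against $P$ gives
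\begin{equation}\label{eq:young}
\E_Q[F]\le H-1+\E_P[e^F]
\end{equation}
whenever $F$ is non-negative or $Q$-integrable. The choice $F=|B_t|$ shows that $B_t$ is $Q$-integrable. Hence $L(u)\coloneqq\E_Q[u\bullet B]$ is a linear form on the space $\cS$ of bounded step processes. We equip $\cS$ with the norm $\|\cdot\|$ of $L^2(Q\otimes\D t)$.

Let $u\in\cS$ and $r\in\R$, and take $F=r\,u\bullet B-\frac{r^2}2\int_0^1|u_t|^2\di t$ in \eqref{eq:young}. Since $\E_P[e^F]=1$ by Lemma~\ref{lem:square}, we get $rL(u)\le H+\frac{r^2}2\|u\|^2$. As $r$ is arbitrary,
\[
L(u)^2\le2H\|u\|^2 .
\]
By the Riesz representation theorem, there is a process $b$ in the closure of $\cS$, which we may take to be predictable, such that $\|b\|^2\le2H$ and
\begin{equation}\label{eq:riesz}
\E_Q[u\bullet B]=\E_Q\int_0^1u_t\cdot b_t\di t\qquad\text{for all }u\in\cS.
\end{equation}
For $u=\xi\one_{(s,t]}$, with $\xi$ bounded and $\F_s$-measurable, this says that $\E_Q[\xi\cdot(W_t-W_s)]=0$. Thus $W$ is a continuous $Q$-martingale.

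The sums $\sum_k\Delta_kB\otimes\Delta_kB$ over the uniform partitions of $[0,t]$ converge to $tI_d$ in $P$-probability, hence in $Q$-probability. Replacing $B$ by $W$ changes them by at most $\|h\|_\cH(\max_k|\Delta_kB|+\max_k|\Delta_kW|)$, which tends to zero. By (a), $W$ is a Brownian motion under $Q$.
\end{proof}

\begin{theorem}\label{thm:t2}
Every probability measure $\bnu$ on $\bOmega_\G$ satisfies $\T_{C_\cH,2}^2(\bmu,\bnu)\le2H(\bnu\|\bmu)$.
\end{theorem}

\begin{proof}
We may assume that the entropy is finite. Apply Proposition~\ref{prop:drift} with $P=\bmu$, $Q=\bnu$ and $B=Y$, and set $\bW\coloneqq T_{-h}\bY$.

The path $\bY$ is horizontal under $\bmu$. By Lemma~\ref{lem:horizontal}(ii) and (iii), the paths $\bY$, $\bW$ and $T_h\bW$ are all horizontal under $\bnu$. The first component of $\bW$ is the Brownian motion $W=Y-h$, and that of $T_h\bW$ is $Y$. Parts (iv) and (i) of the lemma therefore give
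\begin{equation}\label{eq:coupling}
\Law_{\bnu}(\bW)=\bmu\qquad\text{and}\qquad T_h\bW=\bY\quad\bnu\text{-almost surely}.
\end{equation}
So $(\bW,\bY)$ couples $\bmu$ and $\bnu$, and $\E_{\bnu}[C_\cH^2(\bW,\bY)]=\E_{\bnu}\|h\|_\cH^2\le2H(\bnu\|\bmu)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
The bottom-up theorem of \cite[Section 6.1]{FKLLR} follows as well. It states that if the time-one marginal $\bmu_1$ satisfies $\Tc_2$ with constant $\alpha$ for the Carnot--Carath\'eodory distance, then $\bmu\in\Tc_2(\bOmega_\G,C_\cH,\alpha)$. It suffices to see that the hypothesis forces $\alpha\le1$. Tilting $\bmu_1$ by $e^{x_1-1/2}$ gives a measure of entropy $\frac12$ and moves the mean of the first coordinate $x_1$ by $1$. Since $x_1$ is $1$-Lipschitz for that distance, the hypothesis yields $1\le1/\alpha$.
\end{remark}

\section{Equality for adapted couplings -- Delay and rigidity}\label{sec:adapted}

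As in \cite{FKLLR}, a coupling $\Law(\bB,\bY)\in\Pi(\bmu,\bnu)$ is called \emph{adapted} if, for every $t$, the natural filtrations satisfy the conditional independence relations
\begin{equation}\label{eq:adapted}
\F^{\bY}_t\perp\F^{\bB}_1\mid\F^{\bB}_t\qquad\text{and}\qquad\F^{\bB}_t\perp\F^{\bY}_1\mid\F^{\bY}_t .
\end{equation}
Restricting the transport problem to these couplings defines $\T^{\mathrm{ad}}_{C_\cH,2}(\bmu,\bnu)$.

We begin with a converse to the bound in Proposition~\ref{prop:drift}. The statement is known \cite[Proposition 1]{Le13}. The familiar device of delaying the drift reduces it to Lemma~\ref{lem:square}.

\begin{proposition}\label{prop:delay}
Let $B$ be a Brownian motion and let $g$ be an adapted process with paths in $\cH$. Then $2H(\Law(B+g)\|\mu)\le\E\|g\|_\cH^2$.
\end{proposition}

\begin{proof}
Assume that the right-hand side is finite. On the grid $t_k=k/n$, define a step process by $u_1=0$ and $u_k=-n(g_{t_{k-1}}-g_{t_{k-2}})$ for $k\ge2$. Then $\int_0^{t_k}u_t\di t=-g_{t_{k-1}}$ for $k\ge1$, and $\int_0^1|u_t|^2\di t\le\|g\|_\cH^2$ by the Cauchy--Schwarz inequality. Since $u\bullet B$ is centred, the density $Z$ of Lemma~\ref{lem:square} satisfies $\E[\log Z]\ge-\frac12\E\|g\|_\cH^2$.

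Let $B^n$ and $X^n$ be the polygonal paths from the origin that take the values $B_{t_k}$ and $B_{t_k}+g_{t_{k-1}}$ at $t_k$. For $f\in C_b(\Omega)$, Jensen's inequality and Lemma~\ref{lem:square} give
\[
\E[f(X^n)]-\tfrac12\E\|g\|_\cH^2\le\E\bigl[\log\bigl(Ze^{f(X^n)}\bigr)\bigr]\le\log\E\bigl[Ze^{f(X^n)}\bigr]=\log\E\bigl[e^{f(B^n)}\bigr].
\]
As $n\to\infty$, we have $X^n\to B+g$ and $B^n\to B$ uniformly. Pass to the limit and apply (c).
\end{proof}

The next result is needed only for measures of infinite entropy.

\begin{proposition}\label{prop:infinite}
For every $\bnu\ll\bmu$ there is a predictable process $b$ such that, under $\bnu$, the path $h=\int_0^\cdot b_t\di t$ lies in $\cH$ almost surely and $W=Y-h$ is a Brownian motion.
\end{proposition}

\begin{proof}
Choose increasing Borel sets $E_n$, $n\ge1$, on each of which $\D\bnu/\D\bmu$ is bounded, with $p_n\coloneqq\bnu(E_n)\ge1-4^{-n}$. The measures $\bnu_n\coloneqq\bnu(\,\cdot\mid E_n)$ have finite entropy relative to $\bmu$. Proposition~\ref{prop:drift} thus gives drifts $b^n$ and $\bnu_n$-Brownian motions $W^n=Y-\int_0^\cdot b^n_t\di t$. We take the $b^n$ predictable for the uncompleted filtration.

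Apply Proposition~\ref{prop:drift} again, now with $P=\bnu_{n+1}$, $Q=\bnu_n$ and $B=W^{n+1}$. The entropy is $\log(p_{n+1}/p_n)$. The resulting Brownian motion differs from $W^n$ by a process of finite variation, so it equals $W^n$ by (b). Hence the resulting drift is $b^n-b^{n+1}$, and
\[
\E_{\bnu}\Bigl[\one_{E_n}\int_0^1|b^n_t-b^{n+1}_t|^2\di t\Bigr]\le2p_n\log\frac{p_{n+1}}{p_n}\le2(p_{n+1}-p_n)\le2\cdot4^{-n}.
\]
The square roots of these bounds are summable, and the $E_n$ increase to a set of full measure. So $b^n$ converges to a predictable process $b$, both $\bnu\otimes\D t$-almost everywhere and $\bnu$-almost surely in $L^2(\D t)$. Finally, for $s<t$, $\theta\in\R^d$ and bounded $\F_s$-measurable $\xi$,
\[
\E_{\bnu}\bigl[\one_{E_n}\xi\,e^{i\theta\cdot(W^n_t-W^n_s)}\bigr]=e^{-|\theta|^2(t-s)/2}\,\E_{\bnu}[\one_{E_n}\xi].
\]
Letting $n\to\infty$ shows that $W$ is a Brownian motion under $\bnu$.
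\end{proof}

\begin{theorem}\label{thm:adapted}
Let $\bnu\ll\bmu$. Take $h$ from Proposition~\ref{prop:drift} if $H(\bnu\|\bmu)<\infty$, and from Proposition~\ref{prop:infinite} otherwise. Set $\bW=T_{-h}\bY$ and $\blambda^*\coloneqq\Law_{\bnu}(\bW,\bY)$. Then $\blambda^*$ is the only adapted coupling of $\bmu$ and $\bnu$ under which $C_\cH<\infty$ almost surely, and
\[
\T^{\mathrm{ad}}_{C_\cH,2}(\bmu,\bnu)^2=\int C_\cH^2\di\blambda^*=2H(\bnu\|\bmu).
\]
\end{theorem}

\begin{proof}
The derivation of \eqref{eq:coupling} did not use finiteness of the entropy. So $\blambda^*\in\Pi(\bmu,\bnu)$ and $C_\cH(\bW,\bY)=\|h\|_\cH<\infty$ almost surely.

\emph{Adaptedness.} By \eqref{eq:shift} we have $\F^{\bW}_t\subset\F^{\bY}_t$, which gives the second relation in \eqref{eq:adapted}. By horizontality, $\F^{\bW}_1$ is generated by $\F^{\bW}_t$ and the increments of $W$ after time $t$. These increments are independent of $\F^{\bY}_t$, which gives the first relation.

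\emph{Uniqueness.} Let $\Law(\bB,\bY)$ be an adapted coupling with $C_\cH(\bB,\bY)<\infty$ almost surely. Regard $h$, $W$ and $\bW$ as functions of $\bY$, and let $\cG_t=\F^{\bB}_t\vee\F^{\bY}_t$. By the first relation in \eqref{eq:adapted}, conditioning an $\F^{\bB}_1$-measurable variable on $\cG_t$ is the same as conditioning it on $\F^{\bB}_t$. Hence the first component $B$ of $\bB$ is a $(\cG_t)$-Brownian motion. By the second relation, so is $W$. The martingale $B-W=h-(Y-B)$ has paths in $\cH$, so it vanishes by (b). Both $\bB$ and $\bW$ are horizontal, and Lemma~\ref{lem:horizontal}(i) gives $\bB=\bW$.

\emph{Value.} By uniqueness, $\T^{\mathrm{ad}}_{C_\cH,2}(\bmu,\bnu)^2=\E_{\bnu}\|h\|_\cH^2$. This is at most $2H(\bnu\|\bmu)$ by Proposition~\ref{prop:drift}, the bound being trivial if the entropy is infinite. For the converse, let $\nu=\Law_{\bnu}(Y)$. By horizontality, $\D\bnu/\D\bmu$ is $\bmu$-almost surely a function of $Y$, so $H(\bnu\|\bmu)=H(\nu\|\mu)$. Proposition~\ref{prop:delay}, applied to $Y=W+h$, gives $2H(\nu\|\mu)\le\E_{\bnu}\|h\|_\cH^2$.
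\end{proof}

\begin{remark}
If $\Psi\colon\Omega\to\bOmega_\G$ is any Borel map with $\Psi(B)=\bB$ almost surely, then $\bY=\Psi(Y)$ and $\bW=\Psi(W)$ under $\bnu$. Thus $\bnu=\Psi_\sharp\nu$, and $\blambda^*$ is the coupling described in \cite[Section 3]{FKLLR}. It is the unique minimiser when the entropy is finite. When the entropy is infinite, every adapted coupling has infinite expected cost, so the uniqueness asserted there has to be understood as in Theorem~\ref{thm:adapted}.
\end{remark}

\begin{remark}
As on Wiener space \cite{La18,Fo22}, $\blambda^*$ remains optimal if only the first relation in \eqref{eq:adapted} is imposed. Consider such a coupling with finite expected cost, and let $g=Y-B$. Then $B$ is still a $(\cG_t)$-Brownian motion, so the entropy is finite by Proposition~\ref{prop:delay}. For a bounded step process $u$ in the filtration of $\bY$, we have $\E[u\bullet B]=0$, and \eqref{eq:riesz} gives $\E\int_0^1u_t\cdot(\dot g_t-b_t)\di t=0$. Letting $u\to b$, we obtain
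\[
\E\|g\|_\cH^2=2H(\bnu\|\bmu)+\E\|g-h\|_\cH^2 .
\]
The last term vanishes only if $B=W$, that is, only for $\blambda^*$.
\end{remark}

\section{Talagrand for Gaussian rough paths -- Reduction to the drift}\label{sec:gaussian}

The extension in \cite[Section 4]{FKLLR} also follows from Proposition~\ref{prop:drift}, by a series expansion as in \cite{Ri17}. Let $\gamma$ be a Gaussian measure on $\Omega$ with mean $m$ and Cameron--Martin space $\cH_\gamma$, and let $\mathcal D$ be a space of rough paths. As in \cite{FKLLR}, we assume given a Borel lift $\Psi\colon\Omega\to\mathcal D$ and a continuous shift $(k,\bomega)\mapsto\widetilde T_k\bomega$ on $\cH_\gamma\times\mathcal D$. They are required to satisfy $\widetilde T_k\Psi(x)=\Psi(x+k)$ for all $k\in\cH_\gamma$ and all $x$ in a fixed set of full $\gamma$-measure. The following statement gives the $\Tc_2$ inequality with constant $1$ for the associated shift cost.

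\begin{theorem}
If $H\coloneqq H(\bnu\|\Psi_\sharp\gamma)<\infty$, then there are random elements $\bX$ of $\mathcal D$ and $k$ of $\cH_\gamma$ such that $\bX$ has law $\Psi_\sharp\gamma$, the shifted path $\widetilde T_k\bX$ has law $\bnu$, and $\E\|k\|_{\cH_\gamma}^2\le2H$.
\end{theorem}

\begin{proof}
Let $(e_j)_{j\ge1}$ be a finite or countable orthonormal basis of $\cH_\gamma$. For $x\in\Omega$ with first coordinate $x^1$, put
\[
\xi_j(x)\coloneqq2^{j/2}\bigl(x^1_{2^{1-j}}-x^1_{2^{-j}}\bigr),\qquad\Theta(x)\coloneqq m+\sum_j\xi_j(x)e_j .
\]
Under $\mu$, the $\xi_j$ are independent standard Gaussians. Hence the series converges uniformly almost surely, and $\Theta_\sharp\mu=\gamma$ \cite[Theorem 3.5.1]{Bo98}.

Let $B$ be the coordinate process on $\Omega$, let $r=\D\bnu/\D(\Psi_\sharp\gamma)$, and set $Q\coloneqq r(\Psi(\Theta(B)))\cdot\mu$. Then $H(Q\|\mu)=H$, and $\Psi(\Theta(B))$ has law $\bnu$ under $Q$. Write $B=W+h$ as in Proposition~\ref{prop:drift}. By linearity, $\Theta(B)=\Theta(W)+k$ with $k=\sum_j\xi_j(h)e_j$. The Cauchy--Schwarz inequality gives $\|k\|_{\cH_\gamma}^2=\sum_j\xi_j(h)^2\le\|h\|_\cH^2$. Since $\Theta(W)$ has law $\gamma$ under $Q$, we may take $\bX=\Psi(\Theta(W))$.
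\end{proof}

\end{document}
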